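\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title[Smooth interpolation via one-sided approximation]
{Smooth interpolation in star-invariant subspaces\\
via one-sided approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy space, smoothness class, BMO, interpolating Blaschke product, star-invariant subspace, best approximation}
\subjclass[2010]{30H10, 30J05, 30J10, 42A10}

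\begin{document}

\begin{abstract}
Let $B$ be an interpolating Blaschke product. Dyakonov described the values taken at the zeros of $B$ by those functions in $K^2_B=H^2\ominus BH^2$ that lie in a Lipschitz--Zygmund, $\bmo$, Gevrey or Sobolev class. We give a short proof of this theorem from textbook facts. All four cases come from one pair of elementary inequalities, and the first three from a single estimate of best approximation. We also reprove his theorem that $K^2_\theta\cap\bmo$ is smaller than the dual of $K^1_\theta$, using one explicit function that works for every nonrational inner function $\theta$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\D$ be the unit disk, $\T$ its boundary and $m$ the normalized Lebesgue measure on $\T$. The Fourier coefficients of $u\in L^1=L^1(m)$ are denoted by $\wh u(j)$, and its Poisson integral by $\cP u$. Functions in the Hardy space $H^p$ are identified with their boundary values, and $P_+$ is the Riesz projection. An inner function $\theta$ generates the \emph{star-invariant subspaces}
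$$K^p_\theta:=H^p\cap\theta\ov z\ov{H^p},$$
so that $K^2_\theta=H^2\ominus\theta H^2$.

Let $B$ be a Blaschke product with zeros $\cZ=\{z_k\}$, and put $d_k:=1-|z_k|$. We call $B$ \emph{interpolating} if
\begin{equation}\label{eq:delta}
\delta:=\inf_k d_k|B'(z_k)|>0.
\end{equation}
Write $\ell^p_\gamma(\cZ)$ for the space of sequences $\{w_k\}$ with $\sum_k|w_k|^pd_k^\gamma<\infty$. Under \eqref{eq:delta}, the Shapiro--Shields theorem \cite{SS} states that $H^2|_\cZ=\ell^2_1(\cZ)$. Since $H^2=K^2_B\oplus BH^2$, each $\cW=\{w_k\}\in\ell^2_1(\cZ)$ is then the trace on $\cZ$ of exactly one $f\in K^2_B$. Properties of $f$ can be read off from the \emph{conjugate sequence} $\wt\cW=\{\wt w_k\}$, where
$$\wt w_k:=\sum_j\frac{w_j}{B'(z_j)(1-z_j\ov z_k)}.$$
For example, Dyakonov \cite{D18} showed that $f$ is bounded precisely when $\cW$ and $\wt\cW$ both are. In \cite{D22} he treated the following classes, where $\alpha>0$, $s>0$ and $1<p<\infty$.

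\smallskip
$\bullet$ The \emph{Lipschitz--Zygmund class} $\Lambda^\alpha$: continuous functions on $\T$ whose differences with step $t$, of a fixed order greater than $\alpha$, are uniformly $O(|t|^\alpha)$.

$\bullet$ The space $\bmo$ of functions of bounded mean oscillation on $\T$.

$\bullet$ The \emph{Gevrey class} $G_\alpha$: functions $f\in C^\infty(\T)$ such that, for some $Q>0$, one has $\|f^{(N)}\|_\infty\le Q^{N+1}(N!)^{1+1/\alpha}$ for all $N\ge0$. Derivatives are taken with respect to arc length.

$\bullet$ The \emph{Sobolev space} $\mathcal L^p_s$: functions $f\in L^p$ for which the numbers $(ij)^s\wh f(j)$ are the Fourier coefficients of an $L^p$ function.

\smallskip
The main result of \cite{D22} is the following.

\begin{thm}[Dyakonov]\label{thm:main}
Let $B$ be an interpolating Blaschke product with zeros $\cZ$, and let $\cW\in\ell^2_1(\cZ)$. Then $\cW\in(K^2_B\cap X)|_\cZ$ if and only if
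\par{\rm(a)} $|\wt w_k|=O(d_k^\alpha)$, for $X=\Lambda^\alpha$;
\par{\rm(b)} $\wt\cW\in\ell^\infty$, for $X=\bmo$;
\par{\rm(c)} $|\wt w_k|=O(\exp(-cd_k^{-\alpha}))$ with some $c>0$, for $X=G_\alpha$;
\par{\rm(d)} $\wt\cW\in\ell^p_{1-sp}(\cZ)$, for $X=\mathcal L^p_s$.
\end{thm}

The proof in \cite{D22} identifies $\wt w_k$ with $\ov{g(z_k)}$, where $g=\ov z\ov fB$. It then quotes four separate smoothness criteria for Hankel operators, two from \cite{D93} and two from \cite{D94}, and these carry the analytic content of the theorem. The approach of \cite{D93} to Lipschitz spaces, as presented in \cite[Section 2]{D16}, goes through the duality between $\Lambda^\alpha$ and $H^{1/(1+\alpha)}$ and the action of Hankel and Toeplitz operators between different Hardy spaces.

We keep the identification and use none of these results. For $f\in H^2$ and an integer $n\ge0$, let
$$E_n(f):=\inf\{\|u\|_\infty:\ u\in L^\infty,\ \wh u(j)=\wh f(j)\text{ for all }j\ge n\},$$
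with $\inf\emptyset=\infty$. This is the error of best uniform approximation to $f$ by functions with spectrum in $(-\infty,n)$.

\begin{prop}\label{prop:En}
Let $B$ be an interpolating Blaschke product with zeros $\cZ$, let $f\in K^2_B$, and let $\cW=f|_\cZ$. Put $M_n:=\sup_k|z_k|^n|\wt w_k|$. Then
$$M_n\le E_n(f)\le CM_n\qquad(n=0,1,2,\dots),$$
where $C$ depends only on $B$.
\end{prop}

The classes $\Lambda^\alpha$, $\bmo$ and $G_\alpha$ are determined by the size of $E_n(f)$, so parts (a)--(c) become exercises in calculus. The two inequalities behind Proposition \ref{prop:En} also give part (d), once the supremum norm is replaced by a maximal function.

The same point of view simplifies the other theorem of \cite{D22}.

\begin{thm}[Dyakonov]\label{thm:dual}
If an inner function $\theta$ is not a finite Blaschke product, then there is $g\in K^2_\theta\setminus\bmo$ such that the functional $f\mapsto\int_\T f\ov g\,dm$ on $K^2_\theta$ extends continuously to $K^1_\theta$.
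\end{thm}

The original proof distinguishes two cases, according to whether $\theta$ is a Frostman Blaschke product. It relies on Cohn's maximum principle \cite{C88} and on his description \cite{C86}, based on \cite{HV}, of the $\theta$ for which $K^2_\theta\cap\bmo\subset L^\infty$. Our proof needs neither result and has no cases.

Several ingredients have earlier sources. Proving smoothness by duality, a contour integral and a Carleson measure is Dyakonov's scheme (see \cite{D16}), and part (b) is closely related to \cite[Lemma 3.1]{C86}. Proposition \ref{prop:En} is in essence the duality proof of Carleson's interpolation theorem \cite[Chapter VII]{G}, applied to $z^ng$. The point here is that letting $n$ vary recovers the smoothness of $f$. The kernels in Lemma \ref{lem:classes} are the usual dyadic ones (see \cite{P}), and Lemma \ref{lem:frac} gives pointwise forms of classical inequalities of Bohr and Bernstein type. We know \cite{D93,D94} only through the accounts in \cite{D16,D18,D22}, and claim no priority for individual estimates.

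Section 2 contains background on the smoothness classes. Theorems \ref{thm:main} and \ref{thm:dual} are proved in Sections 3 and 4.

\section{Preliminaries}

The letters $C$ and $c$ denote positive constants that may change from line to line. For $h\in L^1$, put
$$h^+(\zeta):=\sup_{0\le r<1}\cP|h|(r\zeta),\qquad\zeta\in\T.$$
Besides the Shapiro--Shields theorem and basic $H^p$ theory, we use the following standard facts.

\smallskip
(F1) For $1<p<\infty$, the maps $h\mapsto h^+$ and $P_+$ are bounded on $L^p$ \cite[Chapters I and III]{G}.

(F2) Under \eqref{eq:delta}, $\sum_kd_k\delta_{z_k}$ is a Carleson measure \cite[Chapters I, II and VII]{G}. That is,
$$\sum_kd_k|h(z_k)|\le C\|h\|_1\quad(h\in H^1),\qquad
\sum_kd_k|\cP v(z_k)|^p\le C\|v\|_p^p\quad(v\in L^p),$$
for $1<p<\infty$.

(F3) $H^2\cap\bmo=P_+L^\infty$, by Fefferman's theorem \cite[Chapter VI]{G}.

(F4) A function belongs to $\Lambda^\alpha$ if and only if its uniform distance from the trigonometric polynomials of degree less than $n$ is $O(n^{-\alpha})$. This is the Jackson--Bernstein--Zygmund theorem \cite[Chapter 7]{DL}.

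\smallskip
The two lemmas of this section do not involve inner functions. The first is classical in substance, and we include its proof for completeness.

\begin{lem}\label{lem:classes}
Let $f\in H^2$, $\alpha>0$ and $\beta:=\alpha/(1+\alpha)$. Then
\par{\rm(a)} $f\in\Lambda^\alpha$ if and only if $E_n(f)=O(n^{-\alpha})$;
\par{\rm(b)} $f\in\bmo$ if and only if $E_0(f)<\infty$;
\par{\rm(c)} $f\in G_\alpha$ if and only if $E_n(f)=O(\exp(-cn^\beta))$ for some $c>0$.
\end{lem}

\begin{proof}
Part (b) is (F3), and necessity in (a) is immediate from (F4). For sufficiency in (a), let $\Phi_n$ be the Fej\'er kernel, with $\wh\Phi_n(j)=(1-|j|/n)_+$, and put $V_n:=(z^{2n}+\frac12z^{3n})\Phi_n$. The graph of $\wh V_n$ is the triangle with base $[n,4n]$ and height $1$ at $2n$. Hence
$$f=\wh f(0)+\wh f(1)z+\sum_{l\ge0}f*V_{2^l}.$$
If $u$ is as in the definition of $E_n(f)$, then $f*V_n=u*V_n$, so $\|f*V_n\|_\infty\le\frac32E_n(f)$. The $l$th term of the series is therefore a polynomial of degree less than $2^{l+2}$ and norm $O(2^{-l\alpha})$, and (F4) applies.

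For (c), note that $|\wh f(n)|\le E_n(f)\le\sum_{j\ge n}|\wh f(j)|$. So it suffices to recall why $f\in G_\alpha$ is equivalent to $\wh f(j)=O(\exp(-cj^\beta))$. If $f\in G_\alpha$, then
$$|\wh f(j)|\le j^{-N}\|f^{(N)}\|_\infty\le Q(QN^{1/\beta}/j)^N,$$
and we take $N=\lfloor(j/(eQ))^\beta\rfloor$. Conversely, $x^N\le N!\,e^x$ gives $j^N\le C^N(N!)^{1/\beta}\exp(cj^\beta/2)$, which we insert in $\|f^{(N)}\|_\infty\le\sum_jj^N|\wh f(j)|$.
\end{proof}

The second lemma is needed only for Sobolev spaces. For an analytic polynomial $h$, set $D^sh:=\sum_{j\ge1}j^s\wh h(j)z^j$.

\begin{lem}\label{lem:frac}
Let $s>0$ and $1<p<\infty$.
\par{\rm(a)} For $v\in L^p$ and $n\ge1$, there is a function $u$ with $|u|\le n^{-s}v^+$ and $\wh u(j)=(n+|j-n|)^{-s}\,\wh v(j)$ for all $j\in\Z$.
\par{\rm(b)} For every analytic polynomial $h$ and every $z\in\D$,
$$(1-|z|)^s|D^sh(z)|\le C_s\,\cP(h^+)(z).$$
\end{lem}

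\begin{proof}
Both parts use the formula $\int_0^\infty t^{\sigma-1}e^{-\lambda t}dt=\Gamma(\sigma)\lambda^{-\sigma}$. In (a), it yields both properties of
$$u(\zeta):=\frac{\zeta^n}{\Gamma(s)}\int_0^\infty t^{s-1}e^{-nt}\,\cP(\ov z^nv)(e^{-t}\zeta)\,dt.$$

In (b), fix an integer $N>s$ and put $d:=1-|z|$. The kernel $\sum_jj^Nx^j$ equals $x(1-x)^{-N-1}$ times a polynomial. Comparing it with the Poisson kernel gives
$$|D^Nh(w)|\le C|w|(1-|w|)^{-N}\cP|h|(w),\qquad w\in\D.$$
For $w=e^{-t}z$ we have $1-|w|\ge1-e^{-t-d}\ge(t+d)/(t+2)$. Also $\cP|h|(e^{-t}z)\le\cP(h^+)(z)$, because the left side is harmonic in $z$ with boundary values at most $h^+$. Since $e^{-t}(t+2)^N$ is bounded,
$$|D^sh(z)|=\left|\int_0^\infty\frac{t^{N-s-1}}{\Gamma(N-s)}D^Nh(e^{-t}z)\,dt\right|
\le C\,\cP(h^+)(z)\int_0^\infty\frac{t^{N-s-1}}{(t+d)^N}\,dt.$$
The last integral is a constant times $d^{-s}$.
\end{proof}

\section{Proofs of Proposition \ref{prop:En} and Theorem \ref{thm:main}}

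Throughout this section, $f$ is the unique function in $K^2_B$ with $f|_\cZ=\cW$. We have to decide when $f\in X$. The next lemma contains everything we need to know about $K^2_B$.

\begin{lem}\label{lem:key}
For every analytic polynomial $h$,
\begin{equation}\label{eq:upper}
\left|\int_\T h\ov f\,dm\right|\le\frac1\delta\sum_kd_k|\wt w_k|\,|h(z_k)|.
\end{equation}
If $n\ge0$ and $u\in L^1$ satisfies $\wh u(j)=\wh f(j)$ for all $j\ge n$, then for every $k$,
\begin{equation}\label{eq:lower}
|z_k|^n|\wt w_k|\le\cP|u|(z_k).
\end{equation}
\end{lem}

\begin{proof}
We start from the residue formula
\begin{equation}\label{eq:res}
\int_\T zF\ov B\,dm=\sum_j\frac{F(z_j)}{B'(z_j)},\qquad F\in H^1.
\end{equation}
It holds for the partial products $B_N$ of $B$. It passes to the limit by dominated convergence and (F2), since $B_N\to B$ in measure and $|B_N'(z_j)|\ge|B'(z_j)|\ge\delta/d_j$ for $j\le N$.

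Put $g:=\ov z\ov fB\in H^2$. With $F=f/(1-\ov z_kz)$, formula \eqref{eq:res} reads $\ov{g(z_k)}=\wt w_k$. With $F=gh$, it then gives \eqref{eq:upper}.

The hypothesis on $u$ says that $\psi:=z^{n-1}\ov{(u-f)}$ is in $H^1$. The $H^1$ function
$$z^ng+B\psi=z^{n-1}\ov uB$$
has modulus $|u|$ on $\T$ and takes the value $z_k^ng(z_k)$ at $z_k$. Poisson's formula gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:En}]
Inequality \eqref{eq:lower} gives $M_n\le E_n(f)$. Conversely, let $M_n<\infty$. By \eqref{eq:upper} and (F2), every analytic polynomial $h$ satisfies
$$\left|\int_\T z^nh\ov f\,dm\right|\le\frac{M_n}\delta\sum_kd_k|h(z_k)|\le CM_n\|z^nh\|_1.$$
The Hahn--Banach theorem provides $u\in L^\infty$ with $\|u\|_\infty\le CM_n$ and $\wh u(j)=\wh f(j)$ for $j\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $|z_k|^n\le e^{-nd_k}$ for all $k$, and $|z_k|^{-n}\le e^{2nd_k}$ if $d_k\le\frac12$. When proving necessity we assume $d_k\le\frac12$, which discards only finitely many $k$. We put $n_k:=\lceil1/d_k\rceil$, so that $|z_k|^{-n_k}\le e^3$. By Proposition \ref{prop:En}, we may replace $E_n(f)$ by $M_n$ in Lemma \ref{lem:classes}.

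\smallskip
(a) If $M_n=O(n^{-\alpha})$, then $|\wt w_k|\le e^3M_{n_k}=O(d_k^\alpha)$. The converse holds because $\sup_{d>0}d^\alpha e^{-nd}=Cn^{-\alpha}$.

\smallskip
(b) This is the statement that $M_0<\infty$ if and only if $\wt\cW\in\ell^\infty$.

\smallskip
(c) If $M_n=O(\exp(-cn^\beta))$, take $n=\lceil\varepsilon d_k^{-1-\alpha}\rceil$ to get
$$|\wt w_k|\le e^{2nd_k}M_n\le C\exp\big((2\varepsilon-c\varepsilon^\beta)d_k^{-\alpha}\big).$$
Since $\beta<1$, the exponent is negative for small $\varepsilon>0$. The converse holds because, for all $d>0$,
$$d^{-\alpha}+nd\ge(d^{-\alpha})^{1-\beta}(nd)^\beta=n^\beta.$$

\smallskip
(d) Let $f\in\mathcal L^p_s$, and let $v\in H^p$ have coefficients $\wh v(j)=j^s\wh f(j)$ for $j\ge0$. The function $u$ given by Lemma \ref{lem:frac}(a) satisfies $\wh u(j)=\wh f(j)$ for $j\ge n$. Taking $n=n_k$ in \eqref{eq:lower}, we obtain
$$|\wt w_k|\le e^3d_k^s\,\cP(v^+)(z_k).$$
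By (F2) and (F1), it follows that $\sum_kd_k^{1-sp}|\wt w_k|^p<\infty$.

Conversely, suppose that this sum is finite, and let $q=p/(p-1)$. For an analytic polynomial $h$, apply \eqref{eq:upper} to $D^sh$. Lemma \ref{lem:frac}(b), H\"older's inequality, (F2) and (F1) give
\begin{align*}
\left|\int_\T(D^sh)\ov f\,dm\right|&\le C\sum_kd_k^{1-s}|\wt w_k|\,\cP(h^+)(z_k)\\
&\le C\Big(\sum_kd_k^{1-sp}|\wt w_k|^p\Big)^{1/p}\|h\|_q.
\end{align*}
By the Hahn--Banach theorem, some $v\in L^p$ has $\wh v(j)=j^s\wh f(j)$ for $j\ge0$. Replacing $v$ by $P_+v$, we may assume $v\in H^p$. Lemma \ref{lem:frac}(a) with $n=1$ now gives $|f-\wh f(0)|\le v^+$, so $f\in L^p$ as well. Thus $f\in\mathcal L^p_s$.
\end{proof}

\section{Proof of Theorem \ref{thm:dual}}

There are points $a_n\in\D$ with $|\theta(a_n)|\le\frac12$ that tend to some $\tau\in\T$. Otherwise $\theta$ would have finitely many zeros, and dividing them out would leave an inner function bounded away from $0$, that is, a constant. Put
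$$\varphi(z):=\log(1-\ov\tau z),\qquad g:=P_+(\ov z\,\ov\varphi\,\theta).$$
Then $\varphi\in H^2$, $\varphi(0)=0$ and $|\im\varphi|\le\pi/2$. Also $g\perp\theta H^2$, so $g\in K^2_\theta$.

For $f\in K^2_\theta$, the function $\ov z\ov f\theta\varphi$ lies in $H^1$ and vanishes at $0$. Hence $\int_\T zf\ov\theta\,\ov\varphi\,dm=0$, and
$$\int_\T f\ov g\,dm=\int_\T zf\ov\theta\varphi\,dm=2i\int_\T zf\ov\theta\,\im\varphi\,dm.$$
The right side defines a functional of norm at most $\pi$ on $K^1_\theta$.

Suppose that $g\in\bmo$. By (F3), $g=P_+u$ with $u\in L^\infty$, so $\ov z\,\ov\varphi\,\theta-u=\ov z\ov h$ for some $h\in H^2$. Therefore
$$\varphi-\theta h=\ov z\,\ov u\,\theta\in H^2\cap L^\infty=H^\infty.$$
In particular, $F:=\theta h$ has bounded imaginary part. Now $|F|=|h|$ on $\T$, and $|F|^2-2(\im F)^2$ is the real part of $F^2\in H^1$. So for every $a\in\D$,
\begin{align*}
(1-|\theta(a)|^2)|h(a)|^2&\le\cP\big(|F|^2\big)(a)-|F(a)|^2\\
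&=2\cP\big((\im F)^2\big)(a)-2(\im F(a))^2\le2\|\im F\|_\infty^2.
\end{align*}
Thus $\{h(a_n)\}$ is bounded, and hence so is $\{\varphi(a_n)\}$. This contradicts $a_n\to\tau$, and we conclude that $g\notin\bmo$.\qed

\medskip
{\it Remarks.} (1) The logarithm appears in the first case of the proof in \cite{D22}, and the involution $f\mapsto\ov z\ov f\theta$ in the second. Our $g$ combines the two: it is the image under this involution of the projection of $\varphi$ onto $K^2_\theta$. The last display is the standard Garsia norm estimate for a function divisible by $\theta$; compare \cite{D93b}.

(2) The non-interpolation result of \cite{D22} follows as it does there. Let $\theta=B$ be an infinite Blaschke product with simple zeros $z_k$. Then
$$|g(z_k)|\le\pi\|(1-\ov z_kz)^{-1}\|_1=O(\log(2/d_k)).$$
No function in $K^2_B\cap\bmo$ takes these values on $\cZ$, because $g$ is the only function in $K^2_B$ that does.

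\end{document}
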